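# Carathéodory approximation on the polydisc at every matrix level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Pascoe and Pradhan proved that a free function which is contractive on the matrix polydiscs of *all* sizes is a limit of rational inner functions. We prove Carathéodory approximation on the polydisc of $n\times n$ matrices, for matrix-valued free functions, assuming contractivity only at that size. The case $n=1$ solves a problem they record as open: every square-matrix-valued Schur function on $\mathbb D^d$ is a limit of rational inner functions. In general the approximants cannot have contractive realizations. We construct them from a long random word instead.

## 1. Introduction

### Notation

Let $\mathbb D_n^d$ be the set of $Z=(Z_1,\dots,Z_d)\in M_n^d$ with $\|Z\|=\max_j\|Z_j\|<1$. Let $\mathbb U_n^d$ be the set of unitary $d$-tuples in $M_n^d$. The noncommutative (nc) polydisc is $\mathbb D_\infty^d=\bigsqcup_n\mathbb D_n^d$.

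For a word $u=u_1\cdots u_s$ in the letters $1,\dots,d$, put $|u|=s$ and $Z^u=Z_{u_1}\cdots Z_{u_s}$. Fix $k\ge1$. A *free polynomial* is a finite sum $F(Z)=\sum_uF_u\otimes Z^u$ with $F_u\in M_k$.

For finite $n$, let $\mathcal A_n$ be the algebra of holomorphic maps $\mathbb D_n^d\to M_k\otimes M_n$ whose homogeneous Taylor components are free polynomials. Equivalently, $\mathcal A_n$ is the closure of the free polynomials under locally uniform convergence. It contains the restriction to level $n$ of every holomorphic nc function. Put
$$\mathcal S_n=\{f\in\mathcal A_n:\ \|f(Z)\|\le1\text{ on }\mathbb D_n^d\}.$$
Thus $\mathcal S_1$ is the full $M_k$-valued Schur class of $\mathbb D^d$. Let $\mathcal S_\infty$ be the set of contractive $M_k$-valued nc functions on $\mathbb D_\infty^d$.

For $1\le n\le\infty$, call a $k\times k$ nc rational expression **$n$-inner** if

- it is defined and contractive on $\mathbb D_m^d$ for every finite $m\le n$, and
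- for every $m\geq 1$, it is defined and unitary almost everywhere on $\mathbb U_m^d$.

The $\infty$-inner functions are rational inner in the sense of [BPP]. A $1$-inner function restricts to an ordinary matrix-valued rational inner function on $\mathbb D^d$.

### Previous results

Density of rational inner functions was known in the following cases.

- Scalar functions on the disc (Carathéodory) and on $\mathbb D^d$ (Pfister [P], Rudin [R1, Theorem 5.5.1]).
- Matrix functions on $\mathbb D$ and $\mathbb D^2$, and the Schur–Agler subclass on $\mathbb D^d$. See Alpay, Bhattacharyya, Jindal and Kumar [ABJK], and [BBK] for operator-valued extensions.
- Scalar functions in $\mathcal S_\infty$ [BPP, Theorem 3].

The matrix-valued Schur class of $\mathbb D^d$, $d\ge3$, is recorded as open in [ABJK, end of §2] and again in [BPP]. I know of no subsequent solution.

### New results

**Theorem 1.** *Let $d,k\ge1$, let $1\le n\le\infty$, and let $f\in\mathcal S_n$.*

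**(a)** *There are $n$-inner functions $\Theta_i$ converging to $f$ uniformly on $r\mathbb D_n^d$ for every $r<1$.*

**(b)** *Suppose $\sup\|f\|<1$ or $n=\infty$. Then the $\Theta_i$ can be chosen to agree with $f$ on any prescribed finite subset of $\mathbb D_n^d$, and to any prescribed finite order at $0$.*

**(c)** *If $n=1$, the functions $\Theta_i|_{\mathbb D^d}$ can in addition be chosen holomorphic near $\overline{\mathbb D}{}^d$ and unitary everywhere on $\mathbb T^d$.*

The case $n=\infty$ contains [BPP, Theorem 3]. It follows from known realization theory, and we include the short argument. The new content is finite $n$.

Every function with a contractive transfer-function realization belongs to $\mathcal S_\infty$. The next proposition therefore shows that such functions cannot prove the finite-level theorem, except when $d=1$ or $(d,n)=(2,1)$.

**Proposition 2.** *Let $n<\infty$. Suppose $d\ge3$, or $d=2$ and $n\ge2$. For $k=n+1$, some polynomial in $\mathcal S_n$ is not a locally uniform limit on $\mathbb D_n^d$ of elements of $\mathcal S_\infty$.*

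We also extend Fisher's convex hull theorem [F]. It was known for scalar functions on $\mathbb D^d$ [R2] and for matrix functions on $\mathbb D$ [ABJK].

**Corollary 3.** *Let $n<\infty$, and suppose $f\in\mathcal S_n$ extends continuously to the closure of $\mathbb D_n^d$. Then $f$ is a uniform limit, on all of $\mathbb D_n^d$, of convex combinations of $n$-inner functions.*

In §6.3 we extend Theorem 1(a), for finite $n$, to products of square matrix balls. We do not claim boundary regularity for $n\ge2$. Nor do we claim (b) for finite $n$ when $\sup\|f\|=1$; for $n=k=1$ that is a question posed in [K].

### Two elementary facts

**(MP)** If a matrix function is holomorphic near the closure of $\mathbb D_m^d$, then upper bounds on its norm and lower bounds on its real part pass from $\mathbb U_m^d$ to $\mathbb D_m^d$. To see this, take singular value decompositions of the $Z_j$ and apply the polydisc maximum principle to the diagonal entries.

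**(AE)** A measurable subset of $\mathbb U_m^d$ that meets every circle $\{\tau U:\tau\in\mathbb T\}$ in a finite set is Haar-null. This follows from Fubini's theorem.

## 2. The commutative case

This case is short and motivates the general construction. It combines the Pfister–Rudin reflection by a monomial with the Cayley transform, which is a classical route to Carathéodory's theorem in one variable (see [BBK]).

**Lemma 4.** *Let $F$ be an $M_k$-valued polynomial on $\mathbb C^d$ with $\operatorname{Re}F>0$ on $\mathbb T^d$. Put $F^\sharp(z)=F(1/\bar z_1,\dots,1/\bar z_d)^*$. Let $\phi$ be a nonconstant monic monomial such that $\phi F^\sharp$ is a polynomial, and set*
$$H=\frac{F+\phi F^\sharp}{1-\phi}.\tag{1}$$
*Then $\operatorname{Re}H\ge0$ on $\mathbb D^d$. Moreover, $\Theta=(H-1)(H+1)^{-1}$ is holomorphic near $\overline{\mathbb D}{}^d$ and unitary on $\mathbb T^d$.*

*Proof.* For $0<s\le1$ put $H_s=(F+s\phi F^\sharp)/(1-s\phi)$. On $\mathbb T^d$, wherever $s\phi\ne1$,
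$$\operatorname{Re}H_s=\frac{1-s^2}{|1-s\phi|^2}\operatorname{Re}F .$$
Apply (MP) for $s<1$ and let $s\uparrow1$. This gives $\operatorname{Re}H\ge0$ on $\mathbb D^d$. The case $s=1$ shows that $H$ is skew-Hermitian on $\mathbb T^d\setminus\{\phi=1\}$.

Consequently the polynomial
$$Q=(1-\phi)(H+1)=F+1+\phi(F^\sharp-1)$$
is invertible on $\mathbb D^d$ and on $\mathbb T^d\setminus\{\phi=1\}$. At the remaining points of $\mathbb T^d$ it equals $2\operatorname{Re}F$, which is also invertible.

Thus $1/\det Q$ is bounded on $r\mathbb T^d$, uniformly for $r$ near $1$. By the maximum principle it is bounded on $\mathbb D^d$, so $Q$ is invertible on the closed polydisc. Hence $\Theta=1-2(1-\phi)Q^{-1}$ is holomorphic near the closed polydisc. It is unitary on a dense subset of $\mathbb T^d$, and so on all of $\mathbb T^d$. ∎

If $\phi=(z_1\cdots z_d)^N$ and $N\to\infty$, then $H\to F$ locally uniformly. This is what solves the commutative problem.

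For $n\ge2$, monomials are not central, and one monomial does not clear all the denominators of $F^\sharp$. We will instead use all cyclic shifts of one long word.

## 3. A word that equidistributes all unitary orbits

Fix finite $d,n,\ell\ge1$. In this section $C$ denotes constants depending only on $d,n,\ell$.

Let $w=(w_t)_{t\in\mathbb Z/N}$ be a cyclic word of length $N>\ell$. For $|u|\le\ell$ put
$$I_u=\{t\in\mathbb Z/N:\ w_tw_{t+1}\cdots w_{t+|u|-1}=u\},\qquad I_\varnothing=\mathbb Z/N.$$
A *closed orbit* of $T\in M_m^d$ is a family $(x_t)_{t\in\mathbb Z/N}$ in $\mathbb C^m$ satisfying $x_{t+1}=T_{w_t}x_t$ for all $t$.

**Theorem 5.** *Put $\alpha=1/(2\cdot3^{n-1})$. For large $N$, a uniformly random word has the following property with probability at least $1-1/N$. For every $m\le n$, every $V\in\mathbb U_m^d$, every closed orbit $(y_t)$ of $V$, and every $|u|\le\ell$,*
$$(1-\varepsilon_N)\sum_t y_ty_t^*\ \le\ d^{|u|}\sum_{t\in I_u}y_ty_t^*\ \le\ (1+\varepsilon_N)\sum_t y_ty_t^*,\tag{2}$$
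*where $\varepsilon_N=CN^{-\alpha}\log N$.*

This is in the spirit of the Agafonov and Schnorr–Stimm theorems that finite automata cannot predict normal sequences (see [BGP]). Here $V$ may depend on $w$, and we need a relative error even when $\sum y_ty_t^*$ is nearly singular. To obtain it, we first prove an absolute estimate for a larger class of tuples.

Put $B=\sqrt{2d}$. Let $\mathcal T_m$ be the set of $T\in M_m^d$ with $\|T\|\le B$ that are simultaneously similar to a unitary tuple. No bound is imposed on the similarity.

**Lemma 6.** *Let $m\le n$ and $T\in\mathcal T_m$.*

1. *If $L\geq1$ and $|v|\le L$, then $\|T^v\|\le CL^{n-1}$.*
2. *For any $w$, every closed orbit of $T$ with $\sum_t\|x_t\|^2=1$ satisfies $\max_t\|x_t\|\le CN^{-\alpha}$.*

*Proof.* Write $T_j=S^{-1}V_jS$ with $V_j$ unitary. By the singular value decomposition, after unitary changes of basis we may assume $S=\operatorname{diag}(s_1,\dots,s_m)$ with $s_1\ge\dots\ge s_m>0$.

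Let $Q_i$ be the projection onto coordinates $i,\dots,m$. Define seminorms
$$\nu_i(x)=\|Q_iSx\|/s_i .$$
Then $|\langle x,e_i\rangle|\le\nu_i(x)\le\|x\|$. We have
$$\nu_i(T_jQ_ix)=\|Q_iV_jQ_iSx\|/s_i\le\nu_i(x),\qquad 
\nu_i(T_j(1-Q_i)x)\le B\|(1-Q_i)x\|.$$
Therefore
$$\nu_i(T_jx)\le\nu_i(x)+B\sum_{h<i}\nu_h(x).\tag{3}$$

Along a given trajectory, let $a_i$ be the maximum of $\nu_i$. Put $b_i=a_1+\dots+a_i$ and $b_0=0$. Every vector on the trajectory has norm at most $b_m$.

For a trajectory of at most $L$ steps starting at a unit vector, (3) gives $a_i\le1+BLb_{i-1}$. Hence $b_m\le m(1+BL)^{m-1}$, which proves part 1.

Now consider a normalized closed orbit. Any $L\le N$ consecutive indices include one with $\|x_t\|\le L^{-1/2}$. Thus (3) gives
$$a_i\le L^{-1/2}+BLb_{i-1}\qquad(1\le L\le N).$$
Taking $L=N$ gives $b_1\le N^{-1/2}$. If $b_{i-1}\le CN^{-\beta}$ with $0<\beta\le\frac12$, then $L=\lceil N^{2\beta/3}\rceil$ gives $b_i\le C'N^{-\beta/3}$. Part 2 follows by induction. ∎

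Write $\chi_{u,t}=\mathbf 1_{I_u}(t)-d^{-|u|}$.

**Lemma 7.** *For large $N$, the following holds with probability at least $1-1/N$. For all $m\le n$, all $T\in\mathcal T_m$, all closed orbits of $T$ with $\sum_t\|x_t\|^2=1$, and all $|u|\le\ell$,*
$$\Big\|\sum_t\chi_{u,t}\,x_tx_t^*\Big\|\le\delta_N:=CN^{-\alpha}\log N.\tag{4}$$

*Proof.* We use a standard net and martingale argument. For each $m\le n$, choose an $N^{-2n-1}$-net inside $\mathcal T_m\times\{x\in\mathbb C^m:\|x\|\le1\}$. These are bounded sets in spaces of bounded dimension, so the nets can be chosen with at most $N^C$ points in total. They are fixed before $w$ is drawn.

For a net point $(T',x')$, define $x'_0=x'$ and $x'_{t+1}=T'_{w_t}x'_t$ for $0\le t<N-1$. Fix a matrix position, a sign, and a choice of real or imaginary part. Let $g_t$ be the resulting real number read from $x'_t{x'_t}^*$. It depends only on $w_0,\dots,w_{t-1}$.

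Fix also $u$, and let $J$ be the intersection of $\{0,\dots,N-\ell\}$ with a residue class modulo $\ell$. For $t\in J$, the variable $\chi_{u,t}$ depends only on $w_t,\dots,w_{t+\ell-1}$. It has mean zero and modulus at most one. Hence, with $\lambda=N^\alpha$,
$$\mathbb E\big[\exp(\lambda\chi_{u,t}g_t-\tfrac12\lambda^2g_t^2)\ \big|\ w_0,\dots,w_{t-1}\big]\le1 .$$
The factors belonging to earlier elements of $J$ are determined by $w_0,\dots,w_{t-1}$. So the product of these exponentials over $J$ has expectation at most one. By Markov's inequality,
$$\sum_{t\in J}\chi_{u,t}g_t\le\frac\lambda2\sum_{t\in J}g_t^2+\frac{K\log N}{\lambda}\tag{5}$$
except with probability at most $N^{-K}$. Choose $K=K(d,n,\ell)$ so large that, with probability at least $1-1/N$, (5) holds for all the choices above. Fix such a word $w$.

Given $T$ and a normalized closed orbit, choose a net point within $N^{-2n-1}$ of $(T,x_0)$. Telescoping the matrix products and using Lemma 6(1) for both $T$ and $T'$ gives
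$$\|x_t-x'_t\|\le CN\cdot N^{2n-2}\cdot N^{-2n-1}=CN^{-2}\qquad(0\le t<N).$$
Thus $\sum_t\|x_t'\|^2\le C$, and Lemma 6(2) gives $\max_t\|x'_t\|\le CN^{-\alpha}$. It follows that
$$\sum_tg_t^2\le\sum_t\|x'_t\|^4\le CN^{-2\alpha}.$$
The right side of (5) is therefore at most $CN^{-\alpha}\log N$.

Sum over the $\ell$ residue classes. The $\ell-1$ omitted indices contribute at most $CN^{-2\alpha}$. Replacing every $x'_t$ by $x_t$ costs at most $C/N$. This bounds every entry of the matrix in (4), and hence its norm. ∎

*Proof of Theorem 5.* Let $w$ be as in Lemma 7. Fix $V$, a closed orbit $(y_t)$, and a nonzero $\xi\in\mathbb C^m$. We test (2) against $\xi$. Define
$$O=\sum_v(2d)^{-|v|}(V^v)^*\xi\xi^*V^v,$$
where the sum is over all words. The series converges, and
$$O=\xi\xi^*+\frac1{2d}\sum_jV_j^*OV_j .$$

The range of $O$ is the span of the vectors $(V^v)^*\xi$. It contains $\xi$ and is invariant under the unitaries $V_j^*$, so it reduces $V$. Projecting the $y_t$ onto it preserves both the orbit relation and the numbers $\xi^*y_t$. We may therefore assume that $O$ is invertible.

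Put
$$T_j=O^{1/2}V_jO^{-1/2},\qquad x_t=O^{1/2}y_t,\qquad\eta=O^{-1/2}\xi .$$
Then $(x_t)$ is a closed orbit of $T$, we have $\eta^*x_t=\xi^*y_t$, and
$$1=\eta\eta^*+\frac1{2d}\sum_jT_j^*T_j.\tag{6}$$
In particular $T\in\mathcal T_m$ and $\|\eta\|\le1$.

The zero orbit is trivial, so rescale the orbit to have $\sum\|x_t\|^2=1$. Let $X_u=\sum_{t\in I_u}x_tx_t^*$ and $X=X_\varnothing$. By (4) and (6),
$$\begin{aligned}
1=\sum_t\|x_{t+1}\|^2&=\sum_j\operatorname{tr}(T_j^*T_jX_j)\\
&\ge\frac1d\sum_j\operatorname{tr}(T_j^*T_jX)-2dn\delta_N\\
&=2(1-\eta^*X\eta)-2dn\delta_N .
\end{aligned}$$
Thus $\eta^*X\eta\ge\frac14$ as soon as $dn\delta_N\le\frac14$. Applying (4) once more,
$$\big|d^{|u|}\eta^*X_u\eta-\eta^*X\eta\big|\le d^\ell\delta_N\le4d^\ell\delta_N\,\eta^*X\eta .$$
This is (2) tested against $\xi$, with $\varepsilon_N=4d^\ell\delta_N$. ∎

## 4. The noncommutative reflection formula

For each large $N$, fix a word satisfying Theorem 5, with $\varepsilon_N\le\frac12$. Applying (2) to a constant scalar orbit gives
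$$(1-\varepsilon_N)N\le d^{|u|}|I_u|\le(1+\varepsilon_N)N.\tag{7}$$
In particular, every $I_u$ is nonempty.

Define the monomials
$$\omega_t(Z)=Z_{w_t}Z_{w_{t+1}}\cdots Z_{w_{t+N-1}}.$$
For a unitary tuple $U$ we have $\omega_{t+1}(U)=U_{w_t}^*\omega_t(U)U_{w_t}$. Let $\Pi_t(U)$ be the orthogonal projection onto $\ker(1-\omega_t(U))$, and put
$$A_u(U)=\frac1{|I_u|}\sum_{t\in I_u}\Pi_t(U),\qquad A(U)=A_\varnothing(U).$$

**Lemma 8.** *There are numbers $\theta_N\to0$ such that, for all $m\le n$, $U\in\mathbb U_m^d$ and $|u|\le\ell$, we can write*
$$A_u(U)\,U^u=A(U)^{1/2}(U^u+E_u)A(U)^{1/2}\quad\text{with}\quad\|E_u\|\le\theta_N .$$

*Proof.* Start from an orthonormal basis of $\ker(1-\omega_0(U))$ and propagate each vector by $y_{t+1}=U_{w_t}^*y_t$. Since $y_N=\omega_0(U)^*y_0=y_0$, we obtain closed orbits of $(U_1^*,\dots,U_d^*)$. At time $t$, their rank-one projections sum to $\Pi_t$. Summing (2) over these orbits and using (7), we get
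$$\kappa^{-1}A\le A_u\le\kappa A,\qquad\kappa=\frac{1+\varepsilon_N}{1-\varepsilon_N}.\tag{8}$$

Put $p_j=|I_j|/N$. Then $\sum_jp_j=1$ and $p_j\ge1/(2d)$. Summing the identities $\Pi_{t+1}=U_{w_t}^*\Pi_tU_{w_t}$ gives $A=\sum_jp_jU_j^*A_jU_j$. Hence
$$\sum_jp_jU_j^*AU_j\le\kappa A.\tag{9}$$
So $\ker A$ is invariant under $U$ and therefore reduces $U$. All the $A_u$ vanish on it. Taking $E_u=0$ there, we may assume that $A$ is invertible.

Diagonalize $A=\operatorname{diag}(a_1,\dots,a_m)$ and put $T_j=A^{1/2}U_jA^{-1/2}$. The matrix $(|(U_j)_{ih}|^2)_{i,h}$ is doubly stochastic, so
$$\sum_{i,h}|(U_j)_{ih}|^2\log(a_i/a_h)=0.$$
The inequality $(\sqrt r-1)^2\le r-1-\log r$ now gives, in Hilbert–Schmidt norm,
$$\|T_j-U_j\|_2^2=\sum_{i,h}|(U_j)_{ih}|^2\big(\sqrt{a_i/a_h}-1\big)^2\le\operatorname{tr}(T_j^*T_j)-m .$$
By (9), $\sum_jp_j\operatorname{tr}(T_j^*T_j)\le\kappa m$. Thus $\|T_j-U_j\|^2\le2dn(\kappa-1)$.

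By (8), the matrix $B_u=A^{-1/2}A_uA^{-1/2}$ satisfies $\|B_u-1\|\le\kappa-1$. Finally,
$$A_uU^u=A^{1/2}B_uT^uA^{1/2}.$$
So we may take $E_u=B_uT^u-U^u$. This tends to zero as $N\to\infty$, uniformly in $U$ and in $|u|\le\ell$. ∎

For $t\in I_u$, factor $\omega_t(Z)=Z^u\,\omega_{t,u}(Z)$, where $\omega_{t,u}$ is a monomial of degree $N-|u|$. For a free polynomial $F$ of degree at most $\ell$, put $\|F\|_1=\sum_u\|F_u\|$ and define
$$\mathcal H_NF=\sum_{|u|\le\ell}\frac1{|I_u|}\sum_{t\in I_u}\Big[F_u\otimes(1-\omega_t)^{-1}Z^u+F_u^*\otimes\omega_{t,u}(1-\omega_t)^{-1}\Big].\tag{10}$$
This is an nc rational expression defined on all of $\mathbb D_\infty^d$, and it depends real-linearly on $F$. At level one it reduces to (1), with $\phi=\omega_0$.

**Proposition 9.** *Let $H=\mathcal H_NF$.*

1. *If $\|Z\|\le r<1$, at any level, then $\|H(Z)-F(Z)\|\le2\|F\|_1\,r^{N-\ell}/(1-r^N)$.*
2. *At every level, $H(U)$ is defined and skew-Hermitian for each unitary tuple $U$ such that $1-\omega_0(U)$ is invertible. Almost every $U$ has this property.*
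3. *Let $m\le n$ and $U\in\mathbb U_m^d$. Suppose $\operatorname{Re}F(\tau U)\ge\theta_N\|F\|_1$ for all $\tau\in\mathbb T$. Then $\operatorname{Re}H(\zeta U)\ge0$ for all $\zeta\in\mathbb D$.*

*Proof.* Part 1 follows by expanding $(1-\omega_t)^{-1}$ in a geometric series.

For part 2, note that the $\omega_t(U)$ are unitarily conjugate, so all the inverses in (10) exist. For $t\in I_u$,
$$\big((1-\omega_t)^{-1}U^u\big)^*=-(U^u)^{-1}\omega_t(1-\omega_t)^{-1}=-\omega_{t,u}(1-\omega_t)^{-1}.$$
Thus each bracket in (10) is skew-Hermitian. The last assertion follows from (AE), because $\omega_0(\tau U)=\tau^N\omega_0(U)$.

For part 3, put $h(\zeta)=H(\zeta U)$. By the spectral theorem for the unitaries $\omega_t(U)$, the rational function $h$ has only simple poles, all on $\mathbb T$. It is also bounded at infinity. Therefore
$$h(\zeta)=h_0+\frac12\sum_\tau R_\tau\frac{\tau+\zeta}{\tau-\zeta},\qquad R_\tau=\lim_{s\uparrow1}(1-s)h(s\tau),\tag{11}$$
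where $h_0$ is constant and the sum is over finitely many $\tau\in\mathbb T$.

Fix $\tau$ and put $W=\tau U$. As $s\uparrow1$,
$$(1-s)\big(1-s^N\omega_t(W)\big)^{-1}\to\frac1N\Pi_t(W).$$
For $t\in I_u$ we also have $\omega_{t,u}(W)\Pi_t(W)=(W^u)^*\Pi_t(W)$, since $\omega_t(W)\Pi_t(W)=\Pi_t(W)$. Hence, by Lemma 8 with $A=A(W)$,
$$\begin{aligned}
R_\tau&=\frac2N\operatorname{Re}\sum_uF_u\otimes A_u(W)W^u\\
&=\frac2N(1\otimes A^{1/2})\operatorname{Re}\Big(F(W)+\sum_uF_u\otimes E_u\Big)(1\otimes A^{1/2})\ \ge\ 0 .
\end{aligned}$$

At a generic point of $\mathbb T$, both $h$ and the sum in (11) are skew-Hermitian. So $\operatorname{Re}h_0=0$. Each scalar kernel in (11) has positive real part on $\mathbb D$, which proves part 3. ∎

## 5. Proof of Theorem 1

### Finite $n$

For (a), we may replace $f$ by $cf$ with $c\uparrow1$ and pass to a diagonal sequence. So assume throughout that $\sup\|f\|<1$. Then
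$$G=(1+f)(1-f)^{-1}=1+2\sum_{j\ge1}f^j$$
belongs to $\mathcal A_n$, and $\operatorname{Re}G\ge4\gamma$ for some $\gamma>0$.

Let $\mathcal J$ be the linear map on $\mathcal A_n$ that records the values and derivatives prescribed in (b). It is continuous, and its range $\mathcal Y$ is finite-dimensional. Since free polynomials are dense, $\mathcal J$ has a linear right inverse $\rho$ mapping $\mathcal Y$ into the free polynomials.

**Step 1: a polynomial approximation.** Taking Taylor polynomials of $G(sZ)$ with $s\uparrow1$, we obtain free polynomials $G_i\to G$ locally uniformly, with $\operatorname{Re}G_i\ge3\gamma$ on the closure of $\mathbb D_n^d$.

Fix $r<1$ and $\epsilon>0$. For large $i$, the polynomial $P=G_i+\rho\mathcal J(G-G_i)$ satisfies
$$\mathcal JP=\mathcal JG,\qquad\operatorname{Re}P\ge2\gamma\ \text{ on }\mathbb U_n^d,\qquad\|P-G\|\le\epsilon\ \text{ on }r\mathbb D_n^d .$$
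Fix this $P$. Choose $\ell\ge1$ bounding the degrees of $P$ and of all elements of $\rho(\mathcal Y)$.

**Step 2: reflection.** By Proposition 9(1), the real-linear maps $\mathcal J\mathcal H_N\rho:\mathcal Y\to\mathcal Y$ tend to the identity. For large $N$ we may therefore define
$$b_N=(\mathcal J\mathcal H_N\rho)^{-1}\mathcal J(P-\mathcal H_NP),\qquad F=P+\rho b_N,\qquad H=\mathcal H_NF .$$
Then $\mathcal JH=\mathcal JG$ and $b_N\to0$. For large $N$ we consequently have
$$\|H-G\|\le2\epsilon\ \text{ on }r\mathbb D_n^d,\qquad\operatorname{Re}F\ge\gamma\ge\theta_N\|F\|_1\ \text{ on }\mathbb U_n^d .$$

By taking direct sums, the second bound holds on $\mathbb U_m^d$ for every $m\le n$. Proposition 9(3) gives $\operatorname{Re}H\ge0$ on $s\mathbb U_m^d$ for every $0<s<1$. By (MP), $\operatorname{Re}H\ge0$ on $\mathbb D_m^d$.

**Step 3: the inverse Cayley transform.** The function $\Theta=(H-1)(H+1)^{-1}$ is therefore defined and contractive on $\mathbb D_m^d$ for $m\le n$. By Proposition 9(2), it is $n$-inner. On $\mathbb D_n^d$,
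$$\Theta-f=2(H+1)^{-1}(H-G)(G+1)^{-1},$$
and both inverses are contractions. Hence $\|\Theta-f\|\le4\epsilon$ on $r\mathbb D_n^d$, and $\mathcal J\Theta=\mathcal Jf$.

Letting $r\uparrow1$ and $\epsilon\downarrow0$ proves (a) and (b). Part (c) follows from Lemma 4, since (10) reduces to (1) at level one.

### The case $n=\infty$

We use the standard lurking isometry argument. The realization theorem [BGM, BMV] states that each $f\in\mathcal S_\infty$ has the form
$$f(Z)=A+B\Delta(Z)(1-D\Delta(Z))^{-1}C,\qquad\Delta(Z)=\sum_jP_j\otimes Z_j .$$
Here $W=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ is an isometry on $\mathbb C^k\oplus\mathcal M$ for some Hilbert space $\mathcal M$, and the $P_j$ are orthogonal projections on $\mathcal M$ summing to $1$. Tensor factors of the identity are suppressed.

Let $X$, of size $m$, be the direct sum of the prescribed points and of one half of the left creation tuple, truncated to words of length at most $s$. The value at $X$ determines the prescribed values and all Taylor coefficients of degree at most $s$. With $R=(1-D\Delta(X))^{-1}C$,
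$$(W\otimes1)\begin{pmatrix}1\\ \Delta(X)R\end{pmatrix}=\begin{pmatrix}f(X)\\R\end{pmatrix}.\tag{12}$$

Choose a finite-dimensional subspace $\mathcal M'\subseteq\mathcal M$, invariant under the $P_j$, with $\operatorname{ran}R\subseteq\mathcal M'\otimes\mathbb C^m$. Put $\mathcal K=\mathbb C^k\oplus\mathcal M'$. Extend the restriction of $W$ to $\{x\in\mathcal K:Wx\in\mathcal K\}$ to a unitary $W'$ on $\mathcal K$. Then (12) also holds for $W'$, so the transfer function $\Theta$ of $W'$ satisfies $\Theta(X)=f(X)$.

Writing $R'=(1-D'\Delta)^{-1}C'$, unitarity of $W'$ gives
$$1-\Theta^*\Theta=R'^*(1-\Delta^*\Delta)R'.$$
For unitary $U$, the polynomial $\det(1-\zeta D'\Delta(U))$ has finitely many zeros. So $\Theta$ is $\infty$-inner by (AE). Finally, the Schwarz lemma on complex lines gives $\|\Theta-f\|\le2r^{s+1}$ on $r\mathbb D_\infty^d$. Let $s\to\infty$. ∎

## 6. Complements

### 6.1 Proof of Proposition 2

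Let $a_1,a_2\in M_{n+1}$ be the clock and shift unitaries. They are unitarily conjugate and have no common nontrivial invariant subspace. We choose words $v_0,v_1,v_2$ of equal length, and $V\in\mathbb U_{n+1}^d$, such that
$$(V^{v_0})^{-1}V^{v_i}=a_i\qquad(i=1,2).$$

- If $d\ge3$, take the words $1,2,3$ and $(V_1,V_2,V_3)=(1,a_1,a_2)$.
- If $d=2$, take the words $11,12,21$. Choose a unitary $V_1$ with $V_1^{-1}a_1V_1=a_2$, and put $V_2=V_1a_1$.

Let $g(Z)=\sum_{i=0}^2\overline{V^{v_i}}\otimes Z^{v_i}$. Each summand of $g(V)$ fixes $\sum_he_h\otimes e_h$, so $\|g(V)\|=3$.

Suppose $\|g(U)\|=3$ for some $U\in\mathbb U_n^d$. Then the three unitary summands agree on a nonzero vector. Viewed as an $n\times(n+1)$ matrix $x$, this vector satisfies $b_ix=xa_i$, where $b_i=(U^{v_0})^{-1}U^{v_i}$. Thus $\ker x$ is a nonzero proper subspace invariant under $a_1$ and $a_2$, a contradiction.

By compactness, $c=\max_{\mathbb U_n^d}\|g\|<3$. By (MP), $f=g/c\in\mathcal S_n$, whereas $\|f(V)\|>1$.

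Suppose elements of $\mathcal S_\infty$ converged to $f$ locally uniformly at level $n$. Their homogeneous components of degree $\deg f$ also lie in $\mathcal S_\infty$ and converge to $f$ at level $n$.

The monomials of that degree are linearly independent on $M_n^d$. This is clear in degree one. In degree two, with $n\ge2$, substitute $Z_j=\alpha_je_{12}+\beta_je_{21}$; then the $(1,1)$ entry of $Z_iZ_j$ is $\alpha_i\beta_j$. So the coefficients converge, which forces $\|f(V)\|\le1$. This is a contradiction. ∎

### 6.2 Proof of Corollary 3

Given $\epsilon>0$, choose $r<1$ with $\|f(Z)-f(rZ)\|\le\epsilon$ on $\mathbb D_n^d$. By Theorem 1, choose an $n$-inner $\Theta$ with $\|f(rZ)-\Theta(rZ)\|\le\epsilon$ there.

For $Z\in\mathbb D_n^d$ and unit vectors $a,b$, put $\varphi(\zeta)=b^*\Theta(\zeta Z)a$. This function is holomorphic near $\overline{\mathbb D}$ and bounded by one. It is rational of degree at most some $q$ independent of $Z,a,b$.

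On $\mathbb T$, each of $\operatorname{Re}\varphi$ and $\operatorname{Im}\varphi$ is either constant or takes each value at most $2q$ times. So the total variation of $\varphi$ on $\mathbb T$ is at most $8q$.

Divide $\mathbb T$ into $L$ arcs of equal harmonic measure as seen from $r$, and choose a point $\tau_i$ in each. Poisson's formula gives
$$\Big|\varphi(r)-\frac1L\sum_{i=1}^L\varphi(\tau_i)\Big|\le\frac{8q}L .$$
Hence $\|f(Z)-\frac1L\sum_i\Theta(\tau_iZ)\|\le2\epsilon+8q/L$ throughout $\mathbb D_n^d$. Each $\Theta(\tau_i\,\cdot)$ is $n$-inner, and $L$ is arbitrary. ∎

### 6.3 Products of square matrix balls

Fix $p_1,\dots,p_d\ge1$, and let
$$\Omega_n=\{(Z_1,\dots,Z_d):\ Z_j\in M_{p_j}\otimes M_n,\ \|Z_j\|<1\}.$$
Use the $n\times n$ blocks $Z_{j,ab}$ as the free variables. Define $\mathcal S_n$ and $n$-inner functions as before, with distinguished boundary the set where every $Z_j$ is unitary. The facts (MP) and (AE) hold with the same proofs.

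**Theorem 10.** *For finite $n$, Theorem 1(a) holds on $\Omega_n$.*

*Proof.* By Steps 1 and 3 of §5, it suffices to treat a free polynomial $P$ with $\operatorname{Re}P\ge\gamma>0$ on the closure of $\Omega_n$. We must approximate $P$ by rational functions that have nonnegative real part at levels at most $n$ and are skew-Hermitian almost everywhere on every distinguished boundary.

Let $p$ be a common multiple of the $p_j$. Regard each $Z_j$ as an element of $M_p\otimes M_n$ by repeating it along the diagonal. Let $Y(Z)$ be the tuple of all
$$(\sigma\otimes1)Z_j(\sigma'\otimes1),$$
where $1\le j\le d$ and $\sigma,\sigma'$ run through a basis of $M_p$ consisting of unitaries. The map $Y$ is linear and isometric, and it sends unitary tuples to unitary tuples.

Each matrix
$$1_p\otimes Z_{j,ab}=\sum_c(e_{ca}\otimes1)Z_j(e_{bc}\otimes1)$$
is a fixed linear combination of the components of $Y(Z)$. So there is a free polynomial $\widehat P$ with $\widehat P(Y(Z))=1_p\otimes P(Z)$, after reordering tensor factors.

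Apply Proposition 9 to $\widehat P$, with $dp^4$ variables and level $pn$. Let $H(Z)$ be the first of the $p$ diagonal blocks of $(\mathcal H_N\widehat P)(Y(Z))$. By part 1, $H\to P$ locally uniformly as $N\to\infty$. By the pointwise assertion of part 2 and (AE), $H$ is skew-Hermitian almost everywhere on each distinguished boundary. For large $N$, part 3 and (MP) give $\operatorname{Re}H\ge0$ on $\Omega_m$ for every $m\le n$. ∎
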